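# Points of impact in functional linear regression: a short proof of consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper gives a short proof of the theorem of Kneip, Poss and Sarda (2016) on estimating points of impact. For a Gaussian predictor whose covariance function has a cusp of order $\kappa$ at the diagonal, the theorem states that the locations are estimated at rate $n^{-1/\kappa}$, and that a cut-off with any constant $A>\sqrt2$ recovers their number. The proof conditions on the responses and rotates the sample. The empirical criterion then consists, exactly, of a multiple of its expectation and a single Gaussian process, and the studentizing variance reduces to a chi-square variable at every selected point. Empirical process theory is thereby replaced by Kolmogorov's continuity criterion. The case of data centered by sample means follows at once.

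## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of a pair $(X,Y)$, where $X$ is a centered random function on $[a,b]$ and

$$
Y=\int_a^b\beta(t)X(t)\,dt+\sum_{r=1}^S\beta_rX(\tau_r)+\varepsilon. \tag{1.1}
$$

The slope function $\beta$ is bounded and measurable, and the centered error $\varepsilon$ is independent of $X$. The "points of impact" $\tau_1,\ldots,\tau_S\in(a,b)$ are distinct and have coefficients $\beta_r\ne0$. Neither these points nor their number $S\ge0$ is known. We write $v:=\operatorname{Var}(Y)$ and exclude the trivial case $v=0$.

For $S=1$, $\beta\equiv0$ and a fractional Brownian motion with Hurst parameter $H$, McKeague and Sen (2010) obtain the rate $n^{-1/(2H)}$ for the least squares estimator of $\tau_1$. Model (1.1) is due to Kneip, Poss and Sarda (2016), abbreviated KPS below. They search for large values of the empirical covariance between $Y$ and a second difference of $X$. Their central result, Theorem 4, gives the rate of the resulting location estimates and the consistency of the estimated number. This is the theorem proved here.

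The closest later work is that of Poß et al. (2020), who extend the procedure to responses that depend nonlinearly on $X(\tau_1),\ldots,X(\tau_S)$ [see also Poß (2018)]. Their model has no integral term, and their theorem requires the cut-off constant to exceed an unspecified number instead of $\sqrt2$. Liebl, Rameseder and Rust (2020) improve the finite sample behavior of the algorithm. Kneip, Liebl and Otto (2026) revisit identifiability for a point effect at a known location, and Bouka et al. (2026) take conclusions of the type proved below as hypotheses for a spatial testing problem.

The difficulty is that the criterion is an average of products of Gaussian variables. It must be controlled over the whole interval, with a precise constant, and also on the scale $n^{-1/\kappa}$ near each $\tau_r$. An average of squares must in addition be controlled at points chosen from the same data. KPS give their proof in a supplement, for which they draw on van de Geer and Lederer (2013), van der Vaart and Wellner (1996) and Zhou, Lafferty and Wasserman (2008). Our account of the earlier proofs rests on the main texts of KPS and Poß et al.; we have not examined their supplements.

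Our approach is to regress $X$ on $Y$. Given the responses, the average of products is a Gaussian process. Apart from one explicit term, the average of squares is independent of everything used in selecting the points. We therefore need no exponential inequality for sums of products, no maximal inequality for empirical processes and no uniform law for the squares. The rotation behind this is classical in the theory of the Wishart distribution [see, e.g., Wijsman (1957) or Anderson (2003)], and our contribution is its use in this problem. It requires $(X,Y)$ to be jointly Gaussian, as in KPS, and does not cover the nonlinear models of Poß et al.

Section 2 describes the expectation of the criterion. The procedure and the theorem are stated in Section 3. Section 4 presents the reduction to one Gaussian process, and Section 5 derives the two bounds needed for subsequent parameter estimation. The proofs are collected in the Appendix and use no result from the papers on points of impact.

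## 2. Covariance functions with a cusp at the diagonal

Let $\sigma(t,s):=\mathbb E(X(t)X(s))$. The following condition is Assumption 1 of KPS.

**Assumption 1.** There are $0<\kappa<2$ and a function $\omega$, twice continuously differentiable on an open set containing $[a,b]^2\times[0,b-a]$, such that

$$
\sigma(t,s)=\omega(t,s,|t-s|^\kappa),\qquad t,s\in[a,b].
$$

The function $c(t):=-\partial_z\omega(t,t,z)|_{z=0}$ has a positive infimum on $[a,b]$.

Examples are the Ornstein–Uhlenbeck process, with $\kappa=1$, and fractional Brownian motion on an interval with $a>0$, with $\kappa=2H$.

For $\delta>0$ and a function $g$, put

$$
Dg(t):=g(t)-\tfrac12\bigl(g(t-\delta)+g(t+\delta)\bigr),\qquad t\in I_\delta:=[a+\delta,b-\delta].
$$

The cross-covariance function

$$
f(t):=\mathbb E(X(t)Y)=\int_a^b\beta(s)\sigma(t,s)\,ds+\sum_{r=1}^S\beta_r\sigma(t,\tau_r) \tag{2.1}
$$

has at each $\tau_r$ a cusp $-d_r|t-\tau_r|^\kappa$, where $d_r:=\beta_rc(\tau_r)\neq0$. The operator $D$ turns this cusp into the peak $d_r\delta^\kappa\phi((t-\tau_r)/\delta)$, where

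$$
\phi(x):=\tfrac12|x+1|^\kappa+\tfrac12|x-1|^\kappa-|x|^\kappa
$$

is the autocorrelation function of fractional Gaussian noise. We need two of its familiar properties:

$$
\phi(x)=1-(1+o(1))|x|^\kappa\ \text{ as }x\to0,\qquad
\sup_{|x|\ge\eta}|\phi(x)|<1\ \text{ for every }\eta>0. \tag{2.2}
$$

The first follows from Taylor's formula, since $\kappa<2$. For the second, scaling gives $|x|^\kappa=C_\kappa\int_{\mathbb R}(1-\cos xy)|y|^{-1-\kappa}dy$ with $C_\kappa>0$, and hence

$$
\phi(x)=C_\kappa\int_{\mathbb R}\cos(xy)\,(1-\cos y)|y|^{-1-\kappa}\,dy.
$$

Thus $\phi$ is the characteristic function of a probability density. It is continuous, has modulus below one for $x\ne0$, and vanishes at infinity.

We divide $I_\delta$ into neighborhoods of the points of impact and a remainder:

$$
N_r:=\{t:|t-\tau_r|<\sqrt\delta/4\},\quad r=1,\ldots,S,\qquad
N_0:=I_\delta\setminus(N_1\cup\cdots\cup N_S).
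$$

For small $\delta$, these are disjoint subsets of $I_\delta$. Below, $C$ denotes constants that do not depend on $n$, $\delta$ or the time arguments, and $\asymp$ denotes two-sided bounds with positive constants of this kind.

**Proposition 1.** *Let Assumption 1 hold, and let $\delta=\delta_n\to0$ with $\delta^\kappa n^{\kappa-1}\to0$.*

(a) *For $r=1,\ldots,S$, we have $Df(\tau_r+u)=d_r\delta^\kappa\phi(u/\delta)+e_r(u)$, where*

$$
\sup_{|u|<\sqrt\delta/4}|e_r(u)|=o(\delta^\kappa),\qquad
\sup_{|u|\le\delta}\frac{|e_r(u)-e_r(0)|}{|u|^\kappa+n^{-1}}\to0.
$$

(b) *$\sup_{t\in N_0}|Df(t)|\le C\delta^{1+\kappa/2}=o(\delta^\kappa)$.*

(c) *$\mathbb E(X(t)-X(s))^2\le C|t-s|^\kappa$ on $[a,b]^2$, and $\operatorname{Var}(DX(t))\asymp\delta^\kappa$ on $I_\delta$.*

Expansions of this kind, including the function $\phi$, appear in the proof of Theorem 3 of KPS. The description through the kinks of $f$ follows Poß et al. (2020).

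## 3. Estimating the points of impact and their number

The curves are observed at $t_j=a+(j-1)(b-a)/(p-1)$, $j=1,\ldots,p$, where $p=p_n\ge Ln^{1/\kappa}$ for a constant $L>0$. Let $\delta<(b-a)/2$ be a positive integer multiple of the grid width, and define

$$
T(t):=\frac1n\sum_{i=1}^nDX_i(t)\,Y_i,\qquad
V(t):=\frac1n\sum_{i=1}^n(DX_i(t))^2,\qquad t\in I_\delta.
$$

*Estimation procedure* (KPS). Start with all grid points in $I_\delta$. For $l=1,2,\ldots$, as long as points remain:

- Let $\widehat\tau_l$ maximize $|T|$ over the remaining points, taking the leftmost in case of a tie.
- Remove all points $t$ with $|t-\widehat\tau_l|<\sqrt\delta/2$.

For a cut-off $\lambda>0$, set

$$
\widehat S:=\min\bigl\{l\ge0:\ |T(\widehat\tau_{l+1})|/V(\widehat\tau_{l+1})^{1/2}<\lambda\bigr\}.
$$

If there is no such $l$, all candidates are retained.

**Assumption 2.** The process $X$ is Gaussian, and $\varepsilon$ is normally distributed.

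**Theorem 1.** *Let Assumptions 1 and 2 hold, and suppose that*

$$
\delta=\delta_n\to0,\qquad \frac{n\delta^\kappa}{|\log\delta|}\to\infty,\qquad \delta^\kappa n^{\kappa-1}\to0. \tag{3.1}
$$

(i) *There is a random permutation $\pi$ of $\{1,\ldots,S\}$ such that*

$$
\max_{l\le S}|\widehat\tau_l-\tau_{\pi(l)}|=O_P(n^{-1/\kappa}).
$$

(ii) *Suppose further that $n\delta^2/|\log\delta|\to0$, which holds in particular if $\delta^2=O(n^{-1})$, and let*

$$
\lambda=A\sqrt{\frac vn\log\frac{b-a}\delta},\qquad A>\sqrt2.
$$

*Then $P(\widehat S=S)\to1$, and consequently*

$$
\max_{l\le\widehat S}\ \min_{r\le S}|\widehat\tau_l-\tau_r|=O_P(n^{-1/\kappa}). \tag{3.2}
$$

A maximum over the empty set is read as zero.

KPS state (3.2) under (3.1) alone, before specifying $\lambda$. Some restriction on $\lambda$ is implicit there. Since candidates are at least $\sqrt\delta/2$ apart, among any $S+1$ of them one lies at distance at least $\sqrt\delta/4\gg n^{-1/\kappa}$ from all points of impact. So (3.2) requires $P(\widehat S\le S)\to1$. Conversely, part (i) gives (3.2) under (3.1) for *every* cut-off with this property. Theorem 1 therefore contains Theorem 4 of KPS at full strength.

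**Remark.** The theorem also holds when sample means are subtracted from the $X_i$ and $Y_i$. Multiply the sample by a fixed orthogonal matrix with last row $n^{-1/2}(1,\ldots,1)$. The centered sums $nT$ and $nV$ become the uncentered sums for $n-1$ independent copies of $(X,Y)$. The procedure is then exactly that for sample size $n-1$, with $n-1$ in place of $n$ in the cut-off.

## 4. Reduction to a single Gaussian process

Under Assumption 2, the pair $(X,Y)$ is jointly Gaussian. By Proposition 1(c) and Kolmogorov's criterion, we may take $X$ to have continuous paths. The residual of the regression of $X$ on $Y$,

$$
W(t):=X(t)-f(t)Y/v,
$$

is a continuous centered Gaussian process independent of $Y$. Taking residuals does not increase variances, and $\sup|Df|=O(\delta^\kappa)$ by Proposition 1(a) and (b). Part (c) therefore gives

$$
\begin{aligned}
&\mathbb E(W(t)-W(s))^2\le C|t-s|^\kappa,\\
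&w(t)^2:=\operatorname{Var}(DW(t))=\operatorname{Var}(DX(t))-(Df(t))^2/v\asymp\delta^\kappa.
\end{aligned} \tag{4.1}
$$

Put $\rho:=(\sum_iY_i^2/(nv))^{1/2}$. By the law of large numbers, $\rho\to1$ in probability. The following identities are the core of the proof.

**Proposition 2.** *Under Assumptions 1 and 2 and (3.1), there is for each large $n$ a process $G$, distributed as $W$, such that*

$$
T=\rho^2(Df+\xi),\qquad \xi:=\rho^{-1}\sqrt{v/n}\;DG. \tag{4.2}
$$

*If $\hat t\in I_\delta$ is a grid point chosen as a measurable function of $T$, then*

$$
V(\hat t)=\frac{T(\hat t)^2}{\rho^2v}+w(\hat t)^2\,\frac{U}{n},\qquad U\sim\chi^2_{n-1}. \tag{4.3}
$$

It remains to bound a Gaussian process whose distribution does not depend on $n$. Write $\ell:=\log((b-a)/\delta)$.

**Proposition 3.** *Let $G$ be a continuous centered Gaussian process on $[a,b]$ with $\mathbb E(G(t)-G(s))^2\le C|t-s|^\kappa$.*

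(a) *For every $\eta>0$ and every nonrandom sequence $s=s_n\in[a,b]$,*

$$
\sup_{t\in[a,b]}\bigl\{n^{-1/2}|G(t)-G(s)|-\eta|t-s|^\kappa\bigr\}=O_P(n^{-1}).
$$

(b) *If $w(t)^2:=\operatorname{Var}(DG(t))\asymp\delta^\kappa$ on $I_\delta$, then for every $B>\sqrt2$,*

$$
P\bigl(|DG(t)|\le B\sqrt\ell\,w(t)\text{ for all }t\in I_\delta\bigr)\to1\qquad\text{as }\delta\to0.
$$

Part (a) yields the rate. Its form is borrowed from Lemma 4.1 of Kim and Pollard (1990). Part (b) yields the constant $\sqrt2$, and is a version of the upper bound in Lévy's modulus of continuity.

## 5. Consequences for parameter estimates

In estimating $\beta$ and the $\beta_r$, KPS use the estimated locations only through two bounds, which form their Proposition 2. These follow from the same reduction. They are not needed for Theorem 1.

**Proposition 4.** *Under the conditions of Theorem 1(i), relabel the first $S$ candidates so that $\widehat\tau_r$ estimates $\tau_r$. Then, for $r=1,\ldots,S$,*

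$$
\frac1n\sum_{i=1}^n\bigl(X_i(\widehat\tau_r)-X_i(\tau_r)\bigr)^2=O_P(n^{-1}),\qquad
\frac1n\sum_{i=1}^n\bigl(X_i(\widehat\tau_r)-X_i(\tau_r)\bigr)\varepsilon_i=O_P(n^{-1}).
$$

## Appendix: Proofs

**Proof of Proposition 1.** (a) If $\kappa<1$, call a function *regular* if it is Hölder continuous of order $\alpha:=\min\{2\kappa,1\}>\kappa$. If $\kappa\ge1$, call it regular if it has a Lipschitz derivative. For regular $g$ and $|u|\le\delta$,

$$
\begin{aligned}
\kappa<1:&\quad |Dg|\le C\delta^\alpha,\quad |Dg(t+u)-Dg(t)|\le C|u|^\alpha\le C\delta^{\alpha-\kappa}|u|^\kappa,\\
\kappa\ge1:&\quad |Dg|\le C\delta^2,\quad |Dg(t+u)-Dg(t)|\le C\delta|u|\le C(\delta^\kappa n^{\kappa-1})^{1/\kappa}(|u|^\kappa+n^{-1}).
\end{aligned} \tag{A.1}
$$

The second line uses $|Dg'|\le C\delta$, and then $x\le x^\kappa+1$ for $x=n^{1/\kappa}|u|$. It thus suffices to show that $f+d_r|\cdot-\tau_r|^\kappa$ is regular on a fixed neighborhood of $\tau_r$.

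Fix $s$, and put $z(t):=|t-s|^\kappa$ and $R_s(t):=\sigma(t,s)+c(s)z(t)$. For $t\ne s$,

$$
R_s'=\omega_1+(\omega_3+c(s))z',\qquad
R_s''=\omega_{11}+2\omega_{13}z'+\omega_{33}(z')^2+(\omega_3+c(s))z''. \tag{A.2}
$$

The partial derivatives of $\omega$ are evaluated at $(t,s,z(t))$ and are bounded by compactness. Since $\omega_3+c(s)$ vanishes at $t=s$, we have $|\omega_3+c(s)|\le C(|t-s|+|t-s|^\kappa)$. If $\kappa<1$, this gives $|R_s'(t)|\le C|t-s|^{\alpha-1}$. If $\kappa\ge1$, it shows that $R_s'$ extends continuously to $t=s$ and that $R_s''$ is bounded. In both cases $R_s$ is regular, with a constant independent of $s$.

By (2.1),

$$
f(t)+\sum_rd_r|t-\tau_r|^\kappa=\sum_r\beta_rR_{\tau_r}(t)+\int_a^b\beta(s)R_s(t)\,ds-\int_a^b\beta(s)c(s)|t-s|^\kappa\,ds.
$$

The first two terms on the right are regular. For the third, note that $\int_a^b|k(t-s)-k(t'-s)|\,ds\le C|t-t'|$ whenever $k$ has bounded variation on $[a-b,b-a]$. Apply this to $k(u)=|u|^\kappa$ if $\kappa<1$, and to its monotone derivative if $\kappa\ge1$. Since $\beta c$ is bounded, the third term is regular as well. The cusps at the other points of impact are smooth near $\tau_r$, which proves (a).

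(b) By (A.2), $|\partial_t^2\sigma(t,s)|\le C|t-s|^{\kappa-2}$ for $t\ne s$. Hence, for $|t-s|\ge2\delta$,

$$
|D\sigma(\cdot,s)(t)|\le C\delta^2\max\{|t-s|,\delta\}^{\kappa-2}. \tag{A.3}
$$

This also holds for $|t-s|<2\delta$, because $D\sigma(\cdot,s)(t)=c(s)\delta^\kappa\phi((t-s)/\delta)+DR_s(t)=O(\delta^\kappa)$.

For $t\in N_0$ and $s=\tau_r$, the right side of (A.3) is at most $C\delta^{1+\kappa/2}$. For arbitrary $s$, the inequality $\max\{|t-s|,\delta\}\ge(\delta|t-s|)^{1/2}$ bounds it by $C\delta^{1+\kappa/2}|t-s|^{\kappa/2-1}$, whose integral over $s$ is at most $C\delta^{1+\kappa/2}$. Now apply $D$ to (2.1).

(c) Uniformly as $|t-s|\to0$, we have $\sigma(t,s)=\omega(t,s,0)-(c(t)+o(1))|t-s|^\kappa$. The mixed difference $\omega(t,t,0)+\omega(s,s,0)-\omega(t,s,0)-\omega(s,t,0)$ is $O(|t-s|^2)$, and $c$ is continuous. Therefore

$$
m(t,s):=\mathbb E(X(t)-X(s))^2=(2c(t)+o(1))|t-s|^\kappa.
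$$

As $m$ is bounded, the first claim follows. The second follows from $\kappa<2$ and the parallelogram law:

$$
\begin{aligned}
\operatorname{Var}(DX(t))&=\tfrac12m(t,t-\delta)+\tfrac12m(t,t+\delta)-\tfrac14m(t-\delta,t+\delta)\\
&=\bigl((2-2^{\kappa-1})c(t)+o(1)\bigr)\delta^\kappa.\qquad\square
\end{aligned}
$$

**Proof of Proposition 2.** Let $\mathbf Y:=(Y_1,\ldots,Y_n)^T$, so that $\|\mathbf Y\|=\rho\sqrt{nv}$. The processes $W_i:=X_i-fY_i/v$ are independent copies of $W$ and are independent of $\mathbf Y$. Choose an orthogonal matrix $Q$, depending measurably on $\mathbf Y$, with first row $\mathbf Y^T/\|\mathbf Y\|$. Put $G_i:=\sum_kQ_{ik}W_k$ and $G:=G_1$.

A fixed orthogonal matrix preserves the distribution of an i.i.d. centered Gaussian sample. Conditioning on $\mathbf Y$ thus shows that $G_1,\ldots,G_n$ are independent copies of $W$ and are independent of $\mathbf Y$. The rotated data are

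$$
Q\mathbf Y=(\|\mathbf Y\|,0,\ldots,0)^T,\qquad
Q(X_1,\ldots,X_n)^T=\bigl(\|\mathbf Y\|f/v+G,\ G_2,\ldots,G_n\bigr)^T. \tag{A.4}
$$

Since $Q$ preserves inner products,

$$
nT=\|\mathbf Y\|\bigl(\|\mathbf Y\|Df/v+DG\bigr),\qquad
nV=\frac{(nT)^2}{\|\mathbf Y\|^2}+\sum_{i=2}^n(DG_i)^2.
$$

The first identity is (4.2). It shows that $\hat t$ is a function of $(\mathbf Y,G)$. Given this pair, $DG_2(\hat t),\ldots,DG_n(\hat t)$ are independent $N(0,w(\hat t)^2)$ variables, so the second identity gives (4.3). $\square$

**Proof of Proposition 3.** We use Kolmogorov's criterion in the following form [cf. Revuz and Yor (1999), Theorem I.2.1]. For $0<\gamma<\kappa/2$ and an interval $J\subset[a,b]$,

$$
H_\gamma(J):=\sup_{s,t\in J,\ s\ne t}\frac{|G(t)-G(s)|}{|t-s|^\gamma}
\qquad\text{satisfies}\qquad
\mathbb EH_\gamma(J)\le C_\gamma|J|^{\kappa/2-\gamma}. \tag{A.5}
$$

Indeed, let $M_k$ be the largest absolute increment of $G$ over the $2^k$ equal subintervals of $J$. Dyadic expansion of $s$ and $t$ gives $H_\gamma(J)\le C\sum_{k\ge0}(2^{-k}|J|)^{-\gamma}M_k$. The Gaussian tail bound gives $\mathbb EM_k\le C\sqrt{k+1}\,(2^{-k}|J|)^{\kappa/2}$, and summation yields (A.5).

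(a) By (A.5), $\mathbb E\sup_{t:|t-s|\le h}|G(t)-G(s)|\le Ch^{\kappa/2}$ for all $h>0$. Hence

$$
\mathbb E\sup_t\frac{|G(t)-G(s)|}{\max\{|t-s|,h\}^\kappa}
\le C\sum_{k\ge0}\frac{(2^{k+1}h)^{\kappa/2}}{(2^kh)^\kappa}\le Ch^{-\kappa/2}.
$$

Take $h^\kappa=K/n$. By Markov's inequality, with probability at least $1-C/(\eta\sqrt K)$,

$$
n^{-1/2}|G(t)-G(s)|\le\eta\bigl(|t-s|^\kappa+K/n\bigr)\qquad\text{for all }t.
$$

Since $K$ is arbitrary, (a) follows.

(b) Choose $\sqrt2<B'<B$, then $1<\theta<(B')^2/2$, and then $\gamma<\kappa/2$ with $\theta\gamma>\kappa/2$. Take a net of $O(\delta^{-\theta})$ points in $I_\delta$ such that every $t\in I_\delta$ lies within $\delta^\theta$ of a net point $t'$. By the Gaussian tail bound, the probability that $|DG(t')|>B'\sqrt\ell\,w(t')$ at some net point is at most $C\delta^{(B')^2/2-\theta}\to0$. Uniformly in $t$,

$$
\begin{aligned}
|DG(t)-DG(t')|&\le2H_\gamma([a,b])\,\delta^{\theta\gamma}=o_P(\delta^{\kappa/2}),\\
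|w(t)-w(t')|&\le C\delta^{\theta\kappa/2}=o(\delta^{\kappa/2}),
\end{aligned}
$$

where the second line uses the triangle inequality in $L^2(P)$. Since $w\asymp\delta^{\kappa/2}$ and $B'<B$, (b) follows. $\square$

**Proof of Theorem 1.** By (4.1), Proposition 3(b) and (3.1), the noise in (4.2) satisfies $\sup|\xi|=O_P(\sqrt{\ell\delta^\kappa/n})=o_P(\delta^\kappa)$. Proposition 1 then gives, uniformly in $t$,

$$
\delta^{-\kappa}T(t)=
\begin{cases}
d_r\,\phi((t-\tau_r)/\delta)+o_P(1),&t\in N_r,\ r=1,\ldots,S,\\
o_P(1),&t\in N_0.
\end{cases} \tag{A.6}
$$

*Order of selection.* Let $\tau_r+u_r^*$ be a grid point nearest to $\tau_r$. Since $p\ge Ln^{1/\kappa}$, we have $|u_r^*|^\kappa=O(n^{-1})=o(\delta^\kappa)$. Thus $\delta^{-\kappa}T(\tau_r+u_r^*)\to d_r\ne0$ in probability. With probability tending to one, the maximum of $|T|$ over the grid points of each $N_r$, $r\ge1$, therefore exceeds its supremum over $N_0$.

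A candidate in $N_r$ removes all of $N_r$ and, for small $\delta$, no point of the other $S-1$ neighborhoods. On the above event, the first $S$ candidates are consequently the grid maximizers of $|T|$ in $N_1,\ldots,N_S$, in some order. The removed intervals have total length at most $S\sqrt\delta$, so $\widehat\tau_{S+1}$ exists for large $n$, and it lies in $N_0$.

*Rate.* Fix $r\ge1$ and drop it from the notation for $\tau_r$, $d_r$ and $u_r^*$. Replacing $Y$ by $-Y$ if necessary, assume $d>0$. Let $\tau+\hat u$ be the grid maximizer of $|T|$ in $N_r$. Comparison with $\tau+u^*$ in (A.6) gives $|\phi(\hat u/\delta)|\ge1-o_P(1)$, and so $\hat u=o_P(\delta)$ by (2.2). With probability tending to one, $T(\tau+\hat u)$ is then positive, and hence at least $T(\tau+u^*)$.

Apply Proposition 3(a) at $s=\tau-\delta,\ \tau,\ \tau+\delta$, with $\eta=d/(8\sqrt v)$. Uniformly in $|u|\le\delta$, this gives

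$$
|\xi(\tau+u)-\xi(\tau)|\le\frac{d}{4\rho}|u|^\kappa+O_P(n^{-1}).
$$

For $u=\hat u$ and $u=u^*$, Proposition 1(a) and (2.2) give

$$
Df(\tau+u)-Df(\tau)=-(d+o_P(1))|u|^\kappa+o_P(n^{-1}).
$$

By (4.2), with probability tending to one,

$$
0\le\rho^{-2}\bigl(T(\tau+\hat u)-T(\tau+u^*)\bigr)
\le-\frac d2|\hat u|^\kappa+\frac{3d}2|u^*|^\kappa+O_P(n^{-1}).
$$

Thus $|\hat u|^\kappa=O_P(n^{-1})$, which proves (i).

*Cut-off.* Every candidate is a function of $T$. Since $\sup T^2=O_P(\delta^{2\kappa})$ and $w^2\asymp\delta^\kappa$, identity (4.3) yields

$$
V(\widehat\tau_l)=w(\widehat\tau_l)^2(1+o_P(1)),\qquad l=1,\ldots,S+1.
$$

For $l\le S$, the order of selection shows that $|T(\widehat\tau_l)|\ge\frac12\min_r|d_r|\,\delta^\kappa$ with probability tending to one. The ratio $|T(\widehat\tau_l)|/V(\widehat\tau_l)^{1/2}$ is then at least a positive constant times $\delta^{\kappa/2}$, whereas $\lambda=A\sqrt{v\ell/n}=o(\delta^{\kappa/2})$. Hence $P(\widehat S\ge S)\to1$.

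Now fix $\sqrt2<B<A$. With probability tending to one, $\widehat\tau_{S+1}\in N_0$, and (4.2) with Propositions 1(b) and 3(b) gives

$$
\frac{|T(\widehat\tau_{S+1})|}{V(\widehat\tau_{S+1})^{1/2}}
\le(1+o_P(1))\Bigl(C\delta+B\sqrt{v\ell/n}\Bigr)
=\Bigl(\frac BA+o_P(1)\Bigr)\lambda.
$$

The last step uses $n\delta^2=o(\ell)$. Hence $P(\widehat S\le S)\to1$, which proves (ii). $\square$

**Proof of Proposition 4.** Up to an event of vanishing probability, $\widehat\tau_r$ is the grid maximizer of $|T|$ in $N_r$, which is a function of $(\mathbf Y,G)$. Write $\Delta g:=g(\widehat\tau_r)-g(\tau_r)$ and $h:=|\widehat\tau_r-\tau_r|$, so that $h^\kappa=O_P(n^{-1})$. By (A.4),

$$
\frac1n\sum_{i=1}^n(\Delta X_i)^2=\bigl(\rho v^{-1/2}\Delta f+n^{-1/2}\Delta G\bigr)^2+\frac1n\sum_{i=2}^n(\Delta G_i)^2.
$$

Here $(\Delta f)^2\le Ch^\kappa$ by the Cauchy–Schwarz inequality and Proposition 1(c), and $\Delta G=O_P(1)$ by (A.5). Given $(\mathbf Y,G)$, the last term has expectation at most $Ch^\kappa$. This proves the first bound.

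The second is trivial if $\varepsilon=0$. Otherwise, the process $X^*:=\sum_i\varepsilon_iX_i/(\sum_i\varepsilon_i^2)^{1/2}$ is distributed as $X$. Proposition 3(a), applied to $X^*$ with $\eta=1$, gives

$$
\Bigl|\frac1n\sum_{i=1}^n\varepsilon_i\,\Delta X_i\Bigr|
=\Bigl(\frac1n\sum_{i=1}^n\varepsilon_i^2\Bigr)^{1/2}n^{-1/2}|\Delta X^*|
\le O_P(1)\bigl(h^\kappa+O_P(n^{-1})\bigr)=O_P(n^{-1}).\qquad\square
$$

## References

Anderson, T. W. (2003). *An Introduction to Multivariate Statistical Analysis*, 3rd ed. Wiley, Hoboken.

Bouka, S., Nkou, E. D. D., Mbina Mbina, A. and Nkiet, G. M. (2026). Testing for point-impact effects in a spatial semi-functional linear regression model. arXiv:2609.30161.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

Kneip, A., Liebl, D. and Otto, S. (2026). Combining concurrent and historical functional linear regression. arXiv:2608.19874.

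Kneip, A., Poss, D. and Sarda, P. (2016). Functional linear regression with points of impact. *Ann. Statist.* **44** 1–30. arXiv:1601.02798. Supplement: DOI 10.1214/15-AOS1323SUPP.

Liebl, D., Rameseder, S. and Rust, C. (2020). Improving estimation in functional linear regression with points of impact: Insights into Google AdWords. *J. Comput. Graph. Statist.* **29**. arXiv:1709.02166.

McKeague, I. W. and Sen, B. (2010). Fractals with point impact in functional linear regression. *Ann. Statist.* **38** 2559–2586.

Poß, D. (2018). *Contributions to Functional Data Analysis with a Focus on Points of Impact in Functional Regression.* Dissertation, Universität Bonn.

Poß, D., Liebl, D., Kneip, A., Eisenbarth, H., Wager, T. D. and Feldman Barrett, L. (2020). Superconsistent estimation of points of impact in non-parametric regression with functional predictors. *J. R. Stat. Soc. Ser. B* **82**. arXiv:1905.09021.

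Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

van de Geer, S. and Lederer, J. (2013). The Bernstein–Orlicz norm and deviation inequalities. *Probab. Theory Related Fields* **157** 225–250.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

Wijsman, R. A. (1957). Random orthogonal transformations and their use in some classical distribution problems in multivariate analysis. *Ann. Math. Statist.* **28** 415–423.

Zhou, S., Lafferty, J. and Wasserman, L. (2008). Time varying undirected graphs. In *Proceedings of the 21st Annual Conference on Learning Theory.*
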